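\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sign}{sign}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\trans}{^{\mathrm{\scriptscriptstyle T}}}

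\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{On the limiting spectral distribution of Kendall's rank correlation matrix with dependence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Li, Wang and Wang on the limiting spectral distribution of a high-dimensional Kendall's rank correlation matrix with dependent components. One variance computation reduces the matrix to a deterministic matrix plus independent rank-one terms. These terms are then exchanged, one at a time, for a fixed complex multiple of their mean, and a linear recursion bounds the total error. The argument works at each point of the upper half-plane separately. It needs no martingale inequality, no stability analysis of the limiting equation and no separate uniqueness argument. An example shows that the existence of the limit defining the Stieltjes transform, which the original statement leaves implicit, does not follow from the other assumptions.
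\end{abstract}

\noindent\textbf{MSC2020:} Primary 60B20; secondary 62H20.\\
\textbf{Keywords:} Kendall's rank correlation matrix, limiting spectral distribution, replacement method, U-statistic.

\section{Introduction}

Many procedures of multivariate analysis depend on the data through the eigenvalues of a covariance or correlation matrix. For a real symmetric $p\times p$ matrix $\bH$ with eigenvalues $\lambda_1,\ldots,\lambda_p$, these are summarized by the \emph{empirical spectral distribution} (ESD)
\[
F^{\bH}(t)=\frac1p\,\#\{i:\lambda_i\le t\}.
\]
A non-random weak limit of the ESDs of a sequence of matrices is called its \emph{limiting spectral distribution} (LSD).

For sample covariance matrices the theory begins with \citet{MP}. A deterministic matrix may be added, as in that paper, in \citet{SB} and, with a general population covariance, in \citet{RM}. \citet{BZ} replaced independence within an observation by concentration of quadratic forms, and \citet{Y16} gave a short proof of the Mar\v{c}enko--Pastur law under a condition of this kind.

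Rank correlations are a common alternative when the data have heavy tails. For observations $\bx_1,\ldots,\bx_n\in\mR^p$, let $\A_{ij}=\sign(\bx_i-\bx_j)$, with the sign taken entrywise. The matrix of the rank correlations of \citet{Ken} is
\[
\K_n=\binom n2^{-1}\sum_{i<j}\A_{ij}\A_{ij}\trans .
\]
For independent components, \citet{BLR} identified its LSD as an affine image of the Mar\v{c}enko--Pastur law. \citet{Bao} treated its largest eigenvalue, and \citet{LWL} its linear spectral statistics. More recently, \citet{BE} extended the LSD to general antisymmetric kernels with i.i.d.\ data entries, while \citet{BES} and \citet{ShB} studied other growth rates of $p$.

For dependent components the LSD is due to \citet[Theorem 3.1]{LWW}, and we know of no later proof of their theorem. Our purpose is to prove it by a shorter route. Table~\ref{tab} compares the two arguments.

\begin{table}[ht]
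\centering\small
\caption{Ingredients of the two proofs}\label{tab}
\begin{tabular}{|p{3.7cm}|p{5.4cm}|p{4.4cm}|}
\hline
Task & \citet{LWW} & This paper\\
\hline
Reduction to independent summands & Expansion of $\K_n$ into four matrices, two error lemmas, removal of the sample mean & Variance of one U-statistic\\
\hline
Concentration & Martingale moment inequality & Not a separate step\\
\hline
Identification of the limit & Approximate fixed-point equation with three error terms, then passage to the limit in it & One replacement identity and a linear recursion\\
\hline
Uniqueness of the solution & Imaginary parts and Cauchy--Schwarz, using $\bSig_2^{-1/2}$ & Immediate from the recursion\\
\hline
\end{tabular}
\end{table}

The main change is one of direction. The usual method shows that the random resolvent nearly solves a fixed-point equation, and must then show that near-solutions are close to the solution. We start from the solution and insert the observations one by one. The equation says that each insertion leaves the resolvent almost unchanged.

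The ingredients have a history. Adding rank-one terms one at a time and following a characteristic of the resulting evolution goes back to \citet{MP}; see \citet{SW} and \citet{MM} for continuous-time versions. The closest precedent for our path of resolvents is the interpolation of \citet{CM} for ridge regression. They also trade observations against multiples of the population covariance, using real, data-dependent weights and Hanson--Wright concentration. Here the weight is one complex constant and only first moments of the errors are needed. The term-by-term comparison is Lindeberg's method, which \citet{Cha} and \citet{Y14} applied to random matrices with Gaussian replacements. The reduction step rests on the variance formula of \citet{Hoe} and on the projection idea of \citet{BLR}. For i.i.d.\ entries, \citet{BE} use the same approximating matrix.

Section~\ref{sec:back} fixes notation and states the reduction. Section~\ref{sec:lsd} states the theorem and the replacement estimate behind it. Section~\ref{sec:ex} gives an example concerning the statement of the theorem. All proofs are in the Appendix.

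\section{Background on Kendall's rank correlation matrix}\label{sec:back}

\subsection{Conditional moments}

Throughout, $\bx_1,\ldots,\bx_n$ are i.i.d.\ from a continuous population on $\mR^p$, which may change with $n$. We write $\|\cdot\|$ for the Euclidean and spectral norms and $\|\cdot\|_2$ for the Frobenius norm. Put
\[
\A_i=\E(\A_{ij}\mid\bx_i)\quad(j\ne i),\qquad \V=\cov(\A_{12}\mid\bx_1).
\]
The vectors $\A_1,\ldots,\A_n$ are i.i.d. Both $\A_{ij}$ and $\A_i$ have mean zero and squared norm at most $p$. As in \citet{LWW}, let
\[
\bSig_1=\E\,\A_{12}\A_{12}\trans,\qquad \bSig_2=\E\,\A_1\A_1\trans,\qquad \bSig_3=\bSig_1-2\bSig_2 .
\]
Since $\bSig_1-\bSig_2=\E\V$ is positive semidefinite, $\|\bSig_2\|\le\|\bSig_1\|$.

\subsection{Preliminary result}

We compare $\K_n$ directly with
\[
\M_n=\bSig_3+\frac2n\sum_{i=1}^n\A_i\A_i\trans .
\]
The difference is itself a centered U-statistic, and its variance gives the following bound.

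\begin{proposition}\label{prop:red}
For every $p$ and every $n\ge3$,
\[
\E\|\K_n-\M_n\|_2^2\le\frac{18p^2}{n(n-1)}+\frac4n\var(\A_{12}\trans\A_{13}).
\]
\end{proposition}

\section{Limiting spectral distribution of $\K_n$}\label{sec:lsd}

Let $\mC^+$ and $\mC^-$ be the open upper and lower half-planes. The \emph{Stieltjes transform} of a distribution $F$ is $s_F(z)=\int(t-z)^{-1}dF(t)$, $z\in\mC^+$, and it determines $F$. For the ESD of $\K_n$ it equals $s_n(z)=p^{-1}\tr(\K_n-z\bI_p)^{-1}$.

\begin{theorem}[\citealp{LWW}]\label{thm}
Suppose that
\begin{itemize}
\item[(A)] $\var(\A_{12}\trans\A_{13})=o(p^2)$, and $\var(\A_1\trans\B\A_1)=o(p^2)$ for every sequence of deterministic real matrices $\B$ with bounded spectral norm;
\item[(B)] $\|\bSig_1\|$ is bounded, and for each $z\in\mC^+$ there is $x(z)\in\mC^-$ with
\begin{equation}\label{eq:x}
\frac1{x(z)}=1+\lim_{n\to\infty}\frac2n\tr\big[(\bSig_3+2x(z)\bSig_2-z\bI_p)^{-1}\bSig_2\big];
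\end{equation}
\item[(C)] $p/n\to c\in(0,\infty)$ as $n\to\infty$.
\end{itemize}
Then, for each $z\in\mC^+$, the solution $x(z)$ is unique and
\begin{equation}\label{eq:de}
\E\Big|s_n(z)-\frac1p\tr(\bSig_3+2x(z)\bSig_2-z\bI_p)^{-1}\Big|\to0 .
\end{equation}
Consequently, $F^{\K_n}$ converges weakly, in probability, to a distribution $F$ with Stieltjes transform
\begin{equation}\label{eq:s}
s(z)=\lim_{n\to\infty}\frac1p\tr(\bSig_3+2x(z)\bSig_2-z\bI_p)^{-1},\qquad z\in\mC^+,
\end{equation}
whenever these limits exist. If they do not all exist, $\K_n$ has no LSD.
\end{theorem}

Assumptions (A)--(C) are those of the original theorem, whose conclusion is written as \eqref{eq:s} and so presupposes that limit. Statement \eqref{eq:de} holds without this presupposition, and Section~\ref{sec:ex} shows that \eqref{eq:s} does not. The matrices $\bSig_2$ and $\bSig_3$ need not commute or be invertible.

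The theorem follows from Proposition~\ref{prop:red} and the next estimate, in which $x$ is not required to solve any equation.

\begin{proposition}\label{prop:rep}
Let $\|\bSig_2\|\le C$, $p/n\le C$, $z\in\mC^+$ and $x\in\mC^-$. Put $\D_n=(\bSig_3+2x\bSig_2-z\bI_p)^{-1}$ and
\[
\delta_n=\Big|1-x\Big(1+\frac2n\tr(\D_n\bSig_2)\Big)\Big|,\qquad
v_n=\frac2n\sup_{\|\B\|\le1}\E\big|\A_1\trans\B\A_1-\tr(\B\bSig_2)\big| .
\]
Then
\[
\sup_{\|\B\|\le1}\frac1n\,\E\big|\tr\B\{(\M_n-z\bI_p)^{-1}-\D_n\}\big|\le C'\Big(\delta_n+v_n+\frac1n\Big).
\]
Both suprema are over deterministic complex matrices, and $C'$ depends only on $C$, $|x|$ and $\Im z$.
\end{proposition}

The reason is as follows. Let $\bR$ be a resolvent and let $\by$ be an independent vector with $\E\,\by\by\trans=\bT$. Adding $\by\by\trans$ to $\bR^{-1}$ changes $\bR$ by $-\bR\by\by\trans\bR/(1+\by\trans\bR\by)$. Adding $x\bT$ changes it by about $-x\bR\bT\bR$. If quadratic forms in $\by$ concentrate, the two changes have nearly the same traces when $1/x\approx1+\tr(\bT\bR)$, and this is equation \eqref{eq:x}. Since an exchange hardly moves $\tr(\bT\bR)$, the equation remains available for the next exchange.

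\begin{remark}\rm
Our constant $C'$ is exponentially large in a power of $1/\Im z$. This is harmless for the LSD, but the argument does not give a local law.
\end{remark}

\section{An ensemble without a limit}\label{sec:ex}

Equation \eqref{eq:x} does not detect how $\bSig_3$ acts on an invariant subspace on which $\bSig_2$ vanishes, whereas \eqref{eq:s} does. This can occur for Kendall's matrix.

\begin{proposition}\label{prop:ex}
There are populations with densities on $\mR^p$, $p=6n$, that satisfy (A)--(C) and for which the limit \eqref{eq:s} exists at no $z\in\mC^+$.
\end{proposition}

Thus the existence of that limit has to be read as part of the original statement. The example is not used in the proof of Theorem~\ref{thm}.

\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}

\section{Proof of Proposition~\ref{prop:red}}

We have $\K_n-\M_n=\binom n2^{-1}\sum_{i<j}\U_{ij}$, where
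\[
\U_{ij}=\U_{ji}=\A_{ij}\A_{ij}\trans-\A_i\A_i\trans-\A_j\A_j\trans-\bSig_3 .
\]
The first three terms together have mean $\bSig_3$ and Frobenius norm at most $3p$. Hence $\E\U_{12}=\mathbf 0$ and $\E\|\U_{12}\|_2^2\le9p^2$. Moreover,
\[
\E(\U_{12}\mid\bx_1)=\V-\bSig_2-\bSig_3=\V-\E\V .
\]
Disjoint pairs of indices give independent terms. Each pair meets $2(n-2)$ other pairs, and two such terms are conditionally independent given their common observation. Therefore
\[
\E\|\K_n-\M_n\|_2^2=\binom n2^{-1}\Big\{\E\|\U_{12}\|_2^2+2(n-2)\,\E\|\V-\E\V\|_2^2\Big\}
\le\frac{18p^2}{n(n-1)}+\frac4n\E\|\V\|_2^2 .
\]
Given $\bx_1$, the vectors $\A_{12}$ and $\A_{13}$ are independent with mean $\A_1$ and covariance $\V$, so
\[
\var(\A_{12}\trans\A_{13}\mid\bx_1)=\tr\{(\V+\A_1\A_1\trans)^2\}-\|\A_1\|^4=\|\V\|_2^2+2\A_1\trans\V\A_1\ge\|\V\|_2^2 .
\]
Taking expectations gives $\E\|\V\|_2^2\le\var(\A_{12}\trans\A_{13})$. \qed

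\section{Proof of Proposition~\ref{prop:rep}}

Let $\by_k=\sqrt{2/n}\,\A_k$ and $\bT=\E\,\by_k\by_k\trans=2\bSig_2/n$. Then $\|\by_k\|^2\le2C$ and $\|\bT\|\le2C/n$. Define
\[
\G_k=\Big(\bSig_3+\sum_{i\le k}\by_i\by_i\trans+(n-k)x\bT-z\bI_p\Big)^{-1},\qquad 0\le k\le n,
\]
so that $\G_0=\D_n$ and $\G_n=(\M_n-z\bI_p)^{-1}$. For $k\ge1$, define $\bR_k$ in the same way as $\G_k$ but without the term $\by_k\by_k\trans$. It is independent of $\by_k$, and
\[
\G_{k-1}^{-1}=\bR_k^{-1}+x\bT,\qquad \G_k^{-1}=\bR_k^{-1}+\by_k\by_k\trans .
\]
Since $\Im x<0$ and $\bT$ is positive semidefinite, each matrix $\bH$ inverted here satisfies $\Im(\bu^*\bH\bu)\le-\Im z$ for all unit vectors $\bu\in\mC^p$. Hence all $\G_k$ and $\bR_k$ exist and have norm at most $1/\Im z$.

Below, $O(\cdot)$ is a deterministic bound, in spectral norm for matrices. Its constant, like $\kappa_1,\kappa_2,\kappa$, depends only on $C$, $|x|$ and $\Im z$. We shall bound
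\[
d_k=\sup_{\|\B\|\le1}\frac1n\,\E\big|\tr\B(\G_k-\G_0)\big| .
\]

\subsection{One replacement}

Fix $k\ge1$ and write $\bR=\bR_k$, $\by=\by_k$ and $r=1-x(1+\by\trans\bR\by)$. The resolvent identity gives $\bR-\G_{k-1}=x\bR\bT\G_{k-1}=O(n^{-1})$, and therefore
\[
\bR-\G_{k-1}=x\bR\bT\bR+O(n^{-2}).
\]
It also gives $\bR-\G_k=\G_k\by\by\trans\bR$. Applied to $\by$, this reads $\bR\by=(1+\by\trans\bR\by)\G_k\by$. Multiplying by $x$, we get $\G_k\by=x\bR\by+r\G_k\by$, and so
\[
\bR-\G_k=x\bR\by\by\trans\bR+r\,\G_k\by\by\trans\bR .
\]
Subtract the two displays. For any $\B$ with $\|\B\|\le1$,
\[
\tr\B(\G_{k-1}-\G_k)=x\big\{\by\trans\bR\B\bR\by-\tr(\bR\B\bR\bT)\big\}+r\,\by\trans\bR\B\G_k\by+O(n^{-1}).
\]
Conditioning on $\bR$ shows that the expression in braces has mean modulus at most $v_n/(\Im z)^2$. The coefficient of $r$ is $O(1)$. Thus
\begin{equation}\label{eq:step}
d_k\le d_{k-1}+\frac{\kappa_1}{n}\Big(\E|r|+v_n+\frac1n\Big).
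\end{equation}

\subsection{The recursion}

Split $r$ as
\[
r=\big\{1-x(1+\tr\bT\G_0)\big\}-x\tr\bT(\G_{k-1}-\G_0)-x\tr\bT(\bR-\G_{k-1})-x\big\{\by\trans\bR\by-\tr\bT\bR\big\}.
\]
The first term has modulus $\delta_n$. The second has mean modulus at most $2C|x|d_{k-1}$, because $\|n\bT\|\le2C$. The third is $O(p/n^2)=O(n^{-1})$. The fourth has mean modulus at most $|x|v_n/\Im z$, again by conditioning on $\bR$. With $\omega=\delta_n+v_n+1/n$, we obtain $\E|r|\le\kappa_2(d_{k-1}+\omega)$. Now \eqref{eq:step} becomes
\[
d_k+\omega\le\Big(1+\frac\kappa n\Big)(d_{k-1}+\omega).
\]
Since $d_0=0$, it follows that $d_n\le e^{\kappa}\omega$. \qed

\section{Proof of Theorem~\ref{thm}}

Fix $z\in\mC^+$ and apply Proposition~\ref{prop:rep} with any solution $x\in\mC^-$ of \eqref{eq:x}. The equation says that $\delta_n\to0$. To see that $v_n\to0$, choose for each $n$ a matrix $\B$ attaining at least half of the supremum. Its entrywise real and imaginary parts have norm at most one, so (A), (C) and the Cauchy--Schwarz inequality apply. Hence, for every deterministic sequence $\B$ of bounded norm,
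\begin{equation}\label{eq:B}
\frac1n\,\E\big|\tr\B\{(\M_n-z\bI_p)^{-1}-\D_n\}\big|\to0 .
\end{equation}

Taking $\B=\bSig_2$ gives $1/x=1+\lim_n2n^{-1}\E\tr[(\M_n-z\bI_p)^{-1}\bSig_2]$. The right side does not involve $x$, so the solution is unique.

Next, the resolvent identity and the Cauchy--Schwarz inequality give
\[
\E\Big|s_n(z)-\frac1p\tr(\M_n-z\bI_p)^{-1}\Big|\le\frac{1}{(\Im z)^2}\Big(\frac1p\,\E\|\K_n-\M_n\|_2^2\Big)^{1/2}.
\]
This tends to zero by Proposition~\ref{prop:red}, (A) and (C). Together with \eqref{eq:B} for $\B=\bI_p$, it proves \eqref{eq:de}.

What remains is the usual continuity argument. Since $\K_n$ is positive semidefinite with trace at most $p$, its ESD lies in the weakly compact set $\mathcal P$ of distributions on $[0,\infty)$ with mean at most one. For a dense sequence $(z_j)$ in $\mC^+$, the map $F\mapsto(s_F(z_j))_{j\ge1}$ is continuous and injective on $\mathcal P$. It is therefore a homeomorphism onto a closed subset of $\mC^{\mathbb N}$. If the limits \eqref{eq:s} exist, then by \eqref{eq:de} the image of $F^{\K_n}$ converges in probability to $(s(z_j))_{j\ge1}$. Hence $F^{\K_n}$ converges in probability to some non-random $F\in\mathcal P$.

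Finally, whenever $F^{\K_n}$ converges in probability to a non-random distribution $F$, we have $s_n(z)\to s_F(z)$ in probability for every $z\in\mC^+$. By \eqref{eq:de}, the limit \eqref{eq:s} then exists and equals $s_F(z)$. This identifies $F$ and proves the last assertion. \qed

\section{Proof of Proposition~\ref{prop:ex}}

\subsection{Two blocks with the same $\bSig_2$}

We use a classical triple of uniform variables with constant sum. Let $\boldsymbol\xi$ be uniform on the unit sphere of $\mR^3$, let $\bu_1,\bu_2,\bu_3$ be unit vectors with sum zero, and put $w_i=\boldsymbol\xi\trans\bu_i$. The vector $\bw=(w_1,w_2,w_3)\trans$ is exchangeable, and its entries are uniform on $[-1,1]$ and sum to zero. Its covariance is $(\bI_3-\bP)/2$, where $\bP$ is the $3\times3$ matrix with all entries $1/3$.

Consider the population $(\bw,\bw')$ in $\mR^6$. In type I, $\bw'$ is an independent copy of $\bw$. In type II, $\bw'$ lists the entries of $\bw$ in an independent, uniformly random order. In both cases $\A_1=\bx_1$, because the marginals are uniform on $[-1,1]$, and $\E(\bw'\mid\bw)=\mathbf0$. With exchangeability, this gives
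\[
\bSig_2=\frac12\begin{pmatrix}\bI_3-\bP&\mathbf0\\ \mathbf0&\bI_3-\bP\end{pmatrix},\qquad
\bSig_1=\begin{pmatrix}\alpha(\bI_3-\bP)+\beta\bP&\gamma\bP\\ \gamma\bP&\alpha(\bI_3-\bP)+\beta\bP\end{pmatrix},
\]
where the real numbers $\alpha,\beta$ do not depend on the type.

In type I, $\gamma=0$. In type II, let $\tilde\bw$ be an independent copy of $\bw$ and put $S=\frac19\sum_{i,j}\sign(w_i-\tilde w_j)$. Averaging over the two random orders gives $\gamma/3=\E\{\sign(w_1-\tilde w_1)S\}$. Permuting $\bw$ and $\tilde\bw$ separately preserves both their joint law and $S$, so $\gamma/3=\E S^2$. A sum of nine signs is odd, hence $\gamma>0$.

With $\zeta=z+1-\alpha\in\mC^+$, the matrix $\bSig_3+2x\bSig_2-z\bI_6$ equals $x-\zeta$ times the identity on the four-dimensional range of $\bSig_2$. On the kernel of $\bSig_2$ it has eigenvalues $\beta\pm\gamma-z$.

\subsection{The ensemble}

Form a population in $\mR^{6n}$ from $n$ independent blocks, of type I for even $n$ and of type II for odd $n$. Add independent $N(0,1/n)$ noise to each coordinate, so that the population has a density. The matrices $\bSig_1=\E\A_{12}\A_{12}\trans$ and $\bSig_2=\E\A_{12}\A_{13}\trans$ are block diagonal with identical blocks. By dominated convergence, these differ by $o(1)$ from the blocks computed above. In particular, $\|\bSig_1\|$ is bounded.

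The variable $\A_{12}\trans\A_{13}$ is a sum of $n$ independent bounded terms, so its variance is $O(p)$. For symmetric $\B$, which suffices, expand $\A_1\trans\B\A_1$ over unordered pairs of blocks. The blocks of $\A_1$ are independent, centered and bounded. The terms are therefore uncorrelated, and the variance is $O(\|\B\|_2^2)=O(p)$. Thus (A) holds.

For both parities, equation \eqref{eq:x} reads
\[
\frac1x=1+\frac4{x-\zeta},\qquad\text{that is,}\qquad (x-1)+\frac4{x-1}=\zeta-5 .
\]
The two roots $x-1$ are non-real and have product $4$, so one of them lies in $\mC^-$. Thus (B) holds, and (C) holds with $c=6$. Along each parity, the normalized trace in \eqref{eq:s} tends to
\[
\frac16\Big\{\frac4{x-\zeta}+\frac{2(\beta-z)}{(\beta-z)^2-\gamma^2}\Big\}.
\]
Here $\gamma=0$ for even $n$ and $\gamma>0$ for odd $n$, so the two limits differ for every $z\in\mC^+$. \qed

\begin{thebibliography}{99}
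\small

\bibitem[Bai and Zhou(2008)]{BZ}
Bai, Z. and Zhou, W. (2008). Large sample covariance matrices without independence structures in columns. \emph{Statistica Sinica} \textbf{18}, 425--442.

\bibitem[Bandeira, Lodhia and Rigollet(2017)]{BLR}
Bandeira, A.~S., Lodhia, A. and Rigollet, P. (2017). Mar\v{c}enko--Pastur law for Kendall's tau. \emph{Electronic Communications in Probability} \textbf{22}.

\bibitem[Bao(2019)]{Bao}
Bao, Z. (2019). Tracy--Widom limit for Kendall's tau. \emph{Annals of Statistics} \textbf{47}, 3504--3532.

\bibitem[Benaych-Georges and Espana(2025)]{BE}
Benaych-Georges, F. and Espana, T. (2025). Random matrices and U-statistics. arXiv:2509.25551.

\bibitem[Bousseyroux, Espana and Smerlak(2025)]{BES}
Bousseyroux, P., Espana, T. and Smerlak, M. (2025). Another Marcenko--Pastur law for Kendall's tau. arXiv:2503.18645.

\bibitem[Chatterjee(2006)]{Cha}
Chatterjee, S. (2006). A generalization of the Lindeberg principle. \emph{Annals of Probability} \textbf{34}, 2061--2076.

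\bibitem[Cheng and Montanari(2024)]{CM}
Cheng, C. and Montanari, A. (2024). Dimension free ridge regression. \emph{Annals of Statistics} \textbf{52}. arXiv:2210.08571.

\bibitem[Hoeffding(1948)]{Hoe}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Annals of Mathematical Statistics} \textbf{19}, 293--325.

\bibitem[Kendall(1938)]{Ken}
Kendall, M.~G. (1938). A new measure of rank correlation. \emph{Biometrika} \textbf{30}, 81--93.

\bibitem[Li, Wang and Li(2021)]{LWL}
Li, Z., Wang, Q. and Li, R. (2021). Central limit theorem for linear spectral statistics of large dimensional Kendall's rank correlation matrices and its applications. \emph{Annals of Statistics} \textbf{49}, 1569--1593.

\bibitem[Li, Wang and Wang(2021)]{LWW}
Li, Z., Wang, C. and Wang, Q. (2021). On eigenvalues of a high-dimensional Kendall's rank correlation matrix with dependence. arXiv:2109.13624.

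\bibitem[Ma and Misiakiewicz(2026)]{MM}
Ma, R. and Misiakiewicz, T. (2026). The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.

\bibitem[Mar\v{c}enko and Pastur(1967)]{MP}
Mar\v{c}enko, V.~A. and Pastur, L.~A. (1967). Distribution of eigenvalues for some sets of random matrices. \emph{Mathematics of the USSR-Sbornik} \textbf{1}, 457--483.

\bibitem[Rubio and Mestre(2011)]{RM}
Rubio, F. and Mestre, X. (2011). Spectral convergence for a general class of random matrices. \emph{Statistics and Probability Letters} \textbf{81}, 592--602.

\bibitem[Shevade and Bhattacharjee(2026)]{ShB}
Shevade, R. and Bhattacharjee, M. (2026). Limiting spectral distribution of moderately large Kendall's correlation matrix and its application. arXiv:2603.08353.

\bibitem[Silverstein and Bai(1995)]{SB}
Silverstein, J.~W. and Bai, Z.~D. (1995). On the empirical distribution of eigenvalues of a class of large dimensional random matrices. \emph{Journal of Multivariate Analysis} \textbf{54}, 175--192.

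\bibitem[von Soosten and Warzel(2019)]{SW}
von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. \emph{Electronic Communications in Probability} \textbf{24}.

\bibitem[Yaskov(2014)]{Y14}
Yaskov, P. (2014). The universality principle for spectral distributions of sample covariance matrices. arXiv:1410.5190.

\bibitem[Yaskov(2016)]{Y16}
Yaskov, P. (2016). A short proof of the Marchenko--Pastur theorem. \emph{Comptes Rendus Math\'ematique} \textbf{354}, 319--322.

\end{thebibliography}

\end{document}
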